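# Optimal Parikh Abstraction of One-Counter Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** When only the number of occurrences of each action matters, Parikh's theorem lets us replace a recursive program by a finite automaton. For pushdown automata, the replacement costs exponentially many states. For one-counter automata with $n$ states, the cost was known to lie between $n^{\Omega(\sqrt{\log n/\log\log n})}$ and $n^{O(\log n)}$.

We show that for $n$ states and $k$ letters the cost is $n^{\Theta(\log\min(n,k))}$. This closes the gap and determines the dependence on the alphabet.

The upper bound translates a one-counter automaton into a Petri net of polynomial size that simulates derivations of bounded index, using a budget of only $\log k+O(1)$ tokens. The lower bound shows that every Parikh-equivalent automaton must pay for a budget of the same order.

We also apply our analysis to the re-pairing game of Chistikov and Vyalyi. The largest width of a Dyck word of length $N$ is $\Theta(\log N)$, and the complete binary tree with $d$ levels has width $\Theta(\log d)$.

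## 1. Introduction

The *Parikh image* of a word records how often each letter occurs in it. Every context-free language has the same Parikh image as some regular language [Parikh 1966]. In verification, this fact is used to remove recursion from a component whose environment cannot observe the order of its actions. The component is replaced by a nondeterministic finite automaton (NFA), whose size then enters the cost of the remaining analysis.

For context-free grammars, an exponential number of states is necessary and sufficient [Esparza et al. 2011]. Often, however, the stack is only a counter. This happens, for example, in the analysis of availability expressions, where the translation is applied repeatedly [Abdulla et al. 2015].

We study the cost of the translation for *one-counter automata* (OCA). Atig et al. [2016] gave a construction with $n^{O(\log n)}$ states. For a fixed alphabet of $k$ letters, they gave a second construction of polynomial size, with a degree polynomial in $k$. They asked whether a polynomial construction exists in general. Chistikov and Vyalyi [2020] showed that it does not, by proving a lower bound of $n^{\Omega(\sqrt{\log n/\log\log n})}$. The true order of the exponent remained open.

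Our main result is that the cost is $n^{\Theta(\log\min(n,k))}$ for all $n,k\ge2$. Thus the quasi-polynomial construction is optimal for large alphabets, while the degree for small alphabets can be reduced exponentially.

Our starting point is the analysis of asynchronous programs by Ganty and Majumdar [2012]. Building on Esparza [1997] and Esparza et al. [2011], they represent a grammar by a Petri net with one token for each variable of the current sentential form. A *budget place* limits the number of these tokens, and the return of the entire budget signals the end of the derivation. No Parikh image is lost, because derivations of bounded index suffice. Since the number of these tokens is fixed, their distributions are the states of a finite automaton.

Applied directly to an OCA, this construction uses a budget polynomial in $n$ and gives exponentially many states. We reduce the budget in two steps. First, we rearrange each run so that its counter makes only $O(k)$ large excursions. This step combines the pairs of cycles used by Atig et al. [2016] with a variant of the counting argument of Eisenbrand and Shmonin [2006]. Second, we give a grammar in which a small excursion costs one token, and $O(k)$ large excursions together cost $\log k+O(1)$ tokens.

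For the lower bound, we follow Chistikov and Vyalyi [2020] in extracting from an NFA a schedule that pairs increments with later decrements. Our version of their reduction also works over small alphabets. The difficulty is that a schedule need not respect the nesting of the run, since one part of the run can borrow increments from another. Our main new argument accounts for this borrowing. As we descend through a suitable run, either the schedule needs more memory, or the borrowed amount, measured at the current scale, is halved. This gives a constant gain per level.

Finally, we consider the re-pairing game in which Chistikov and Vyalyi phrased their bounds. For words of length $N$, we raise their lower bound on the width from $\Omega(\sqrt{\log N/\log\log N})$ to the optimal $\Omega(\log N)$. For complete binary trees with $d$ levels, they proved the bounds $\Omega(\log d/\log\log d)$ and $2^{O(\sqrt{\log d})}$. We improve both to $\Theta(\log d)$.

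## 2. Informal Examples

### 2.1 Pairing Loops

The language $\{a^xb^x\mid x\ge0\}$ is accepted with an incrementing loop followed by a decrementing loop. An NFA obtains the same Parikh image by running the two loops together, as in $(ab)^*$.

Now take six consecutive loops with effects $+\,+\,-\,+\,-\,-$, each iterated equally often. An NFA can run the pairs $(2,3)$, $(4,5)$ and $(1,6)$, one pair after another. This is the pairing that a grammar would use. The NFA could also run $(1,3)$, $(2,5)$ and $(4,6)$.

### 2.2 Remembering Data

Suppose that neighbouring loops share a parameter with $r$ possible values. The OCA visits the loops in order and remembers two parameters at a time. The NFA must remember a parameter whenever it has run one of the two neighbours and not the other. If this holds for $\lambda$ parameters at once, we expect it to need about $r^\lambda$ states.

A free choice of pairing can make $\lambda$ small. Consider $+^{j}\,\sigma\,-^{j}$, where $\sigma$ is any well-bracketed word with $j$ pluses. We can traverse $\sigma$ from left to right, pairing its minuses with the prefix and its pluses with the suffix. Only a constant number of parameters is then needed [Chistikov and Vyalyi 2020]. In our hard instances, the outer brackets will be too few to pay for the inner ones.

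## 3. Preliminaries

### 3.1 Basics

Logarithms are in base two. For $w\in\Sigma^*$, the vector $\mathsf{Parikh}(w)\in\mathbb N^\Sigma$ counts the letters of $w$. We extend this notation to languages, and to paths through the words they read. Two languages, or two devices accepting them, are *Parikh-equivalent* if they have the same Parikh image.

A *factor* of a word or path is a contiguous part of it, at a specified location. NFA may have $\varepsilon$-transitions, whose removal does not require additional states.

We identify $+$ and $-$ with $1$ and $-1$. A word $\sigma_1\cdots\sigma_N$ over these symbols is a *Dyck word* if its prefix sums are nonnegative and its total is zero. Its *height* is its largest prefix sum.

### 3.2 Formal Languages

In our context-free grammars, each right-hand side contains at most two variables and at most one terminal. A derivation has *index $j$* if none of its sentential forms contains more than $j$ variables. We write $L^{(j)}(G,X)$ for the set of terminal words that have a derivation of index $j$ from the variable $X$.

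## 4. Formal Model

### 4.1 One-Counter Automata

An OCA $A=(Q,\Sigma,\delta,q_0,q_f)$ has transitions
$$\delta\subseteq Q\times(\Sigma\cup\{\varepsilon\})\times\{-1,0,+1,\mathsf{zero}\}\times Q .$$
A *configuration* is a pair $(q,i)\in Q\times\mathbb N$. A transition reads its label and either adds the indicated number to the counter, which must remain nonnegative, or tests that the counter is zero. The language $L(A)$ consists of the words read on runs from $(q_0,0)$ to $(q_f,0)$. The other usual acceptance conditions can be simulated with a constant number of extra states.

**Definition 4.1.** For $n,k\ge2$, let $P(n,k)$ be the least number such that every OCA with at most $n$ states and at most $k$ letters has a Parikh-equivalent NFA with at most $P(n,k)$ states.

Until the end of Section 5, fix an OCA $A$ with at most $n$ states and at most $k$ letters.

**Assumption 1.** $k\le4n^2$.

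This loses no generality. Give each triple $(p,\mathit{op},q)$ that occurs in $\delta$ a letter of its own. Then $L(A)$ is obtained from the new language by substituting for each letter the set of original labels of its triple. Substitution preserves Parikh equivalence, and this substitution can be applied to transition labels without adding states.

A *walk* is a path in the transition graph of $A$ without zero tests. Its *effect* is the sum of its counter updates. A *hill* is a run without zero tests that ends at its initial counter value and never goes below that value. Its *height* is its maximum counter value minus its initial one.

Let $L_{p,q}$ be the set of words read by hills from state $p$ to state $q$. Every hill can be shifted to start at zero. An accepting run is a concatenation of hills starting at zero and zero tests.

### 4.2 A Normal Form for Runs

We show that, up to Parikh equivalence, a hill needs few large excursions. We first remove cycles until the hill is low. We then put them back, using only a few of them many times.

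Let $K=n(n^2+1)$.

**Definition 4.2.** A *pump* is a pair $(\alpha,\beta)$ of possibly empty closed walks, each of length at most $K$, with effects $d$ and $-d$ for some $d\ge0$. Its vector is $\mathsf{Parikh}(\alpha)+\mathsf{Parikh}(\beta)$. A hill with configurations $\rho(0),\rho(1),\ldots$ *supports* the pump if, for some $s\le t$, the walk $\alpha$ can be executed starting in $\rho(s)$ and $\beta$ can be executed ending in $\rho(t)$.

Put $\mu=2n(K+1)$ and $H_0=K+n^2+(\mu+1)(n^2+1)$.

**Lemma 4.3.** *For every hill $\rho$ from $(p,0)$ to $(q,0)$, there is a hill $\rho_0$ between the same configurations, of height at most $H_0$, such that $\mathsf{Parikh}(\rho)-\mathsf{Parikh}(\rho_0)$ is a sum of vectors of pumps supported by $\rho_0$.*

*Proof.* Choose a shortest $\rho_0$ satisfying all requirements except possibly the height bound. One exists because $\rho$ is a candidate.

The *type* of a configuration $(q',i)$ is $(q',\min(i,K))$. Whether a walk of length at most $K$ can start or end in a configuration depends only on its type. Mark the first and last time at which each type occurs in $\rho_0$. There are at most $\mu$ marked times, and every supported pump is supported at marked times. Call a factor *free* if it contains no marked time, even as an endpoint.

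Suppose we delete a nonempty pump whose walks are free factors, and obtain a hill in which the marked configurations keep their types. This hill supports the deleted pump and all previously supported pumps, contradicting minimality. So no such deletion is possible. Taking $\beta$ empty gives:

$(*)$ No free factor of length between $1$ and $K$ starts and ends in the same configuration.

Assume that the height exceeds $H_0$, and fix a time at which it is attained. Let $l(y)$ be the last earlier time, and $r(y)$ the first later time, at which the counter equals $y$. For $y=K+n^2+i(n^2+1)$ with $0\le i\le\mu$, the sets
$$[l(y),l(y+n^2)]\ \cup\ [r(y+n^2),r(y)]$$
are pairwise disjoint. Hence, for one such $y$, both intervals are free.

Choose a shortest factor of effect $n^2$ in the first interval, and a shortest factor of effect $-n^2$ in the second. Along each, the counter stays between its initial and final values, so at most $K$ different configurations occur. By $(*)$, both factors have length less than $K$.

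For $0\le e\le n^2$, record the state at which the first factor has first risen by $e$, and the state at which the second has first fallen by $e$. Two values $e<e'$ give the same pair of states. They delimit closed walks $\alpha$ and $\beta$ with effects $e'-e$ and $e-e'$.

Deleting these walks lowers the counter between them by at most $n^2$ and changes nothing else. The counter there was at least $y\ge K+n^2$, so all types are preserved. This is a deletion of the kind we excluded. ∎

Let $E=H_0+64K^3k^3$. By Assumption 1, $E=n^{O(1)}$. Call a hill *tall* if its height exceeds $E$. Let $\mathsf{tall}(\rho)$ be the largest number of factors of $\rho$ that are tall hills and pairwise share no step.

**Lemma 4.4.** *For every hill $\rho$, there is a hill $\rho'$ with the same end states and Parikh image such that $\mathsf{tall}(\rho')\le8k$.*

*Proof.* Shift $\rho$ to start at zero, and take $\rho_0$ from Lemma 4.3. Let $g_1,\ldots,g_z$ be the vectors of the pumps supported by $\rho_0$. Their entries are at most $2K$. Choose the lexicographically least $x\in\mathbb N^z$ with
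$$\sum_i x_ig_i=\mathsf{Parikh}(\rho)-\mathsf{Parikh}(\rho_0).$$

Let $I$ be a set of $s$ indices with $x_i\ge M$ for all $i\in I$. The map $y\mapsto\sum_{i\in I}y_ig_i$ is injective on $\{0,\ldots,M\}^I$. Indeed, a collision between $y$ and $y'$ would give two nonnegative solutions $x\pm(y-y')$, one of them smaller than $x$. Therefore
$$(M+1)^s\le(2KMs+1)^k. \tag{1}$$

We use (1) twice.

- For $M=1$, it gives $s\le k\log(1+2Ks)\le2k\sqrt{2Ks}$. So at most $8Kk^2$ entries of $x$ are nonzero.
- For $M=4Kk$ and $s=2k$, it reads $(M+1)^{2k}\le(M^2+1)^k$, which is false. So fewer than $2k$ indices satisfy $x_i\ge4Kk$. Call these indices *heavy*.

The entries at the other indices sum to at most $32K^2k^3$.

For each $i$, choose a supported pump $(\alpha_i,\beta_i)$ with vector $g_i$. Insert $\alpha_i^{x_i}$ and $\beta_i^{x_i}$ into $\rho_0$ at times that witness the support. When times coincide, insert the $\alpha$-blocks first. Every copy of $\beta_i$ follows its copy of $\alpha_i$, so the insertions only shift other parts of the run upwards. The result is a hill $\rho'$ with the required end states and Parikh image.

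Cut $\rho'$ at both ends of each block with a heavy index. This makes fewer than $8k$ cuts. Within an $\alpha$-block, the counter never falls by more than $2K$. Within a $\beta$-block, it never rises by more than $2K$. Every other piece is a factor of $\rho_0$ with at most $64K^3k^3$ inserted steps, so its counter varies by at most $E$.

A tall hill both rises and falls by more than $E\ge 2K$. It therefore has a cut in its interior, and the bound follows. ∎

## 5. Petri Net Semantics

### 5.1 Petri Nets with a Budget

A Petri net has finitely many places and transitions, and a *marking* is a multiset of places, whose elements are called tokens. A transition consumes one specified multiset and produces another. Our transitions have labels in $\Sigma\cup\{\varepsilon\}$. The language of a net consists of the labels of the firing sequences from a given initial marking to a given final marking.

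A net has *budget $j$* if its initial marking has $j$ tokens and every transition preserves the number of tokens. With $s$ places, such a net has at most $s^j$ reachable markings. Its language is therefore accepted by an NFA with at most $s^j$ states.

### 5.2 Petri Net Semantics of One-Counter Automata

We first extend the usual grammar for hills with variables that store a small counter value.

**Definition 5.1.** The grammar $G_A$ has variables $[p,i,q]$ and $\langle p,q,b\rangle$, where $p,q\in Q$, $0\le i\le E$ and $b\in\Sigma\cup\{\varepsilon\}$. Its productions are:

1. $[q,0,q]\to\varepsilon$;
2. $[p,i,q]\to a\,[p',i+e,q]$, for $(p,a,e,p')\in\delta$ with $e\in\{-1,0,1\}$ and $0\le i+e\le E$;
3. $[p,0,q]\to[p,0,p']\,[p',0,q]$, for $p'\in Q$;
4. $[p,0,q]\to a\,\langle p',q',b\rangle$, for $(p,a,+1,p')\in\delta$ and $(q',b,-1,q)\in\delta$;
5. $\langle p,q,b\rangle\to[p,0,q]\,b$.

Let $j=\lfloor\log k\rfloor+5$. The next proof uses the standard rule of deriving the smaller subtree first (see [Esparza et al. 2014]). This rule also underlies the quasi-polynomial construction of Atig et al. [2016].

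**Lemma 5.2.** *For all $p,q\in Q$, the languages $L^{(j)}(G_A,[p,0,q])$ and $L_{p,q}$ are Parikh-equivalent.*

*Proof.* By induction on derivations, every word derived from $[p,i,q]$ is read by a run without zero tests from $(p,i)$ to $(q,0)$. This gives one inclusion.

For the other, put $f(0)=1$ and $f(t)=\lfloor\log t\rfloor+2$ for $t\ge1$. We show, by induction on length, that the word read by a hill $\rho$ from $p$ to $q$ has a derivation of index $f(\mathsf{tall}(\rho))$ from $[p,0,q]$.

If $\rho$ is not tall, productions 1 and 2 give a derivation of index one.

If $\rho$ is tall and does not return to its initial counter value before its end, it consists of an increment, a hill and a decrement. Apply productions 4 and 5 and the induction hypothesis.

Otherwise, $\rho$ is a concatenation of two shorter hills $\rho_1,\rho_2$, and
$$\mathsf{tall}(\rho_1)+\mathsf{tall}(\rho_2)\le t:=\mathsf{tall}(\rho).$$
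Apply production 3, and completely derive the part with the smaller value before starting the other. The index is at most $\max(1+f(\lfloor t/2\rfloor),f(t))=f(t)$.

Lemma 4.4 and $f(8k)=j$ conclude the proof. ∎

We now apply the budget construction of Ganty and Majumdar [2012] to $G_A$. One additional token connects successive hills.

**Construction 1.** The net $N_A$ has a place for each variable of $G_A$, a budget place $\mathit{bud}$, and places $q$ and $\hat q$ for each $q\in Q$. Its transitions are as follows.

| For each | Consume | Produce | Label |
|---|---|---|---|
| production $X\to\varepsilon$ | $X$ | $\mathit{bud}$ | $\varepsilon$ |
| production $X\to aY$ or $X\to Ya$ | $X$ | $Y$ | $a$ |
| production $X\to YZ$ | $X+\mathit{bud}$ | $Y+Z$ | $\varepsilon$ |
| pair $p,q\in Q$ (*start*) | $p+\mathit{bud}$ | $\hat q+[p,0,q]$ | $\varepsilon$ |
| state $q\in Q$ (*finish*) | $\hat q+j\cdot\mathit{bud}$ | $q+j\cdot\mathit{bud}$ | $\varepsilon$ |
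| transition $(p,a,\mathsf{zero},q)$ | $p$ | $q$ | $a$ |

The initial marking is $q_0+j\cdot\mathit{bud}$, and the final marking is $q_f+j\cdot\mathit{bud}$.

**Lemma 5.3.** *The net $N_A$ is Parikh-equivalent to $A$.*

*Proof.* The variable places and $\mathit{bud}$ always hold $j$ tokens in total. Represent a sentential form with at most $j$ variables by one token per variable occurrence, with the remaining tokens on $\mathit{bud}$. A production can be applied without exceeding index $j$ exactly when its transition is enabled. The label of that transition is the terminal produced. Moreover, *finish* is enabled exactly when no variable remains.

Thus the firing sequences from *start* for $p,q$ to the next *finish* have the same Parikh images as $L^{(j)}(G_A,[p,0,q])$. By Lemma 5.2, these are the images of $L_{p,q}$. The net concatenates such sequences and zero tests exactly as an accepting run of $A$ concatenates hills and zero tests. ∎

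The substitution used for Assumption 1 adds neither places nor tokens. We obtain the following for arbitrary alphabets.

**Proposition 5.4.** *From an OCA with $n$ states and $k$ letters, one can compute in polynomial time a Parikh-equivalent net with $n^{O(1)}$ places and budget at most $\log\min(k,4n^2)+6$. Consequently, $P(n,k)\le n^{O(\log\min(n,k))}$.*

## 6. Lower Bounds

### 6.1 Schedules

We first formalize the memory requirement described in Section 2.2.

**Definition 6.1.** A *schedule* of a Dyck word $\sigma_1\cdots\sigma_N$ consists of a perfect matching that pairs every plus with a later minus, and a map $\tau\colon\{1,\ldots,N\}\to\mathbb Z$ that gives partners the same value. Different pairs may have the same value.

For $1\le i<N$, *link $i$* joins positions $i$ and $i+1$. Its *span* is the closed real interval with endpoints $\tau(i)$ and $\tau(i+1)$. The links of a factor $u$ are those with both ends in $u$. For a factor $u$ of length at least two, define:

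- $J(u)$, the union of the spans of its links, which is the smallest interval containing $\tau(u)$;
- $\mathsf{load}(u)$, the largest number of its links whose spans have a common point;
- $\mathsf{debt}(u)$, the number of its minuses whose partners lie before $u$.

Here "before" and "after" refer to positions in the word, not to values of $\tau$.

### 6.2 Words of Large Load

Our hard words are variants of the stretched trees of Chistikov and Vyalyi [2020]. Their heights grow geometrically from level to level, and their branching exceeds that growth rate.

**Definition 6.2.** The only *layered word of rank $0$* is $+-$. A *layered word of rank $h\ge1$* has the form
$$+^{16^h}\ u_1z_1u_2\cdots z_{B-1}u_B\ -^{16^h},$$
where $B\ge64$, each $u_i$ is layered of rank $h-1$, and $z_i=-^{j_i}+^{j_i}$ with $0\le j_i\le16^h$ and $\sum_i j_i\le B$.

Layered words are Dyck words, and we consider each with a fixed decomposition. In every rank $h\ge0$, the first and last $16^h$ symbols form the *opening* and the *closing*. The $u_i$ are the *children*, and the $z_i$ are the *connectors*. A descendant at depth $\ell$ has rank $h-\ell$.

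For a descendant $v$, let $v^+$ be $v$ together with the connector following it, if there is one. At any fixed depth, the factors $v^+$ are pairwise disjoint. Nonempty connectors will be needed only in Section 7.

For a layered factor $w$ of rank $h$, define its relative debt
$$\varphi(w)=\max\bigl(1,\ \mathsf{debt}(w)/16^h\bigr).$$

**Lemma 6.3.** *For every schedule of a Dyck word, and every layered factor $w$ of rank $h$,*
$$12\,\mathsf{load}(w)\ \ge\ h-\log\varphi(w).$$

*Proof.* We use induction on $h$. For $h\le1$, the claim follows from $\mathsf{load}(w)\ge1$. Let $h\ge2$.

Call a descendant $v$ *$c$-covered* if each point of $J(v)$ lies in the spans of at least $c$ links of $w$ that are not links of $v$. In that case, $\mathsf{load}(w)\ge\mathsf{load}(v)+c$.

**Case 1: some descendant $v$ at depth $\ell\ge1$ is $\lceil\ell/2\rceil$-covered.**

Let $y$ be the part of $w$ before $v$. Its sum is $16^h+\cdots+16^{h-\ell+1}\le2\cdot16^h$. The number of pluses of $y$ with partners after $y$ equals this sum plus the number of minuses of $y$ with partners before $w$. Each minus counted in $\mathsf{debt}(v)$ is paired either with one of these pluses or with a position before $w$. Hence
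$$\mathsf{debt}(v)\le\mathsf{debt}(w)+2\cdot16^h .$$
It follows that $\varphi(v)\le3\cdot16^\ell\varphi(w)$. By induction,
$$12\,\mathsf{load}(w)\ \ge\ (h-\ell)-(\log\varphi(w)+4\ell+2)+12\lceil\ell/2\rceil .$$
Since $12\lceil\ell/2\rceil\ge5\ell+2$ for every $\ell\ge1$, the claim follows.

**Case 2: there is no such descendant.**

We establish three facts and then find a child whose relative debt is at most half that of $w$.

*Fact 1. For every real $t$ and every $\ell\ge1$, at most $\ell+1$ descendants $v$ at depth $\ell$ satisfy $t\in J(v^+)$.*

Let $c=\lceil\ell/2\rceil$. If the fact fails, there are at least $2c+1$ such descendants. Select $c$ whose intervals $J(v^+)$ have the smallest left endpoints, and $c$ whose intervals have the largest right endpoints. Some descendant $v$ is in neither selection.

Each point of $J(v^+)$ that is at most $t$ lies in all intervals of the first selection. Each point that is at least $t$ lies in all intervals of the second. The corresponding factors are disjoint, so $v$ is $c$-covered, a contradiction.

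*Fact 2. Every child $u$ of $w$ has a child $g$ for which there is a real $t$ with the following property. The values of $\tau$ on the part of $w$ before $g$ lie strictly on one side of $t$, and those on the part of $w$ after $g$ lie strictly on the other side.*

No grandchild $g$ of $w$ is $1$-covered. So there is a point $t_g\in J(g)$ that avoids the spans of all links of $w$ other than those of $g$. The values before $g$ therefore lie strictly on one side of $t_g$. The same holds for the values after $g$.

Suppose both sets of values lie below $t_g$. Then $t_g>t_{g'}$ for every other grandchild $g'$, which can happen for at most one $g$. Likewise, both sets lie above $t_g$ for at most one $g$. Since $u$ has more than two children, Fact 2 follows.

For a child $u$, let $o(u)$ count its minuses with partners before $w$. Let $e(u)$ count its pluses with partners after $u$ but inside $w$.

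*Fact 3. Every child $u$ satisfies $o(u)\ge e(u)+16^{h-1}/2$.*

Take $g$ and $t$ from Fact 2. Call a position *far* if its value lies strictly on the same side of $t$ as the values on the part of $w$ after $g$. Two partners are either both far or both not far. Let $D$ be the sum of the signs at the far positions of $u$.

Pairs inside $u$ contribute zero to $D$. The pluses counted by $e(u)$ are far. A minus whose partner is before $u$ but inside $w$ is not far. Thus
$$D\ge e(u)-o(u). \tag{2}$$

To bound $D$ from above, partition $u$ into the openings and closings of $u$ and its descendants, and the connectors inside $u$. The opening of $u$ is not far, and its closing is far. Together they contribute $-16^{h-1}$. Each connector between children of $u$ lies entirely before or entirely after $g$, and contributes zero.

Now let $v$ be a descendant inside $u$, at depth $\ell\ge2$ in $w$. If $t\notin J(v^+)$, then all positions of $v^+$ are far or none is. Its opening, closing and following connector then contribute zero in total. If $t\in J(v^+)$, its opening and closing contribute at most $16^{h-\ell}$, and its following connector contributes at most $16^{h-\ell+1}$. By Fact 1,
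$$
\begin{aligned}
D&\le-16^{h-1}+\sum_{\ell\ge2}(\ell+1)16^{h-\ell}+\sum_{\ell\ge3}(\ell+1)16^{h-\ell+1}\\
&=16^{h-1}\Bigl(-1+\sum_{i\ge1}(2i+5)16^{-i}\Bigr)
=16^{h-1}\Bigl(-1+\frac{107}{225}\Bigr)<-\frac{16^{h-1}}2 .
\end{aligned}
$$
Together with (2), this proves Fact 3.

Summing Fact 3 over the $B$ children gives
$$\mathsf{debt}(w)\ \ge\ \sum_u o(u)\ \ge\ \sum_u e(u)+\frac{B\cdot16^{h-1}}2. \tag{3}$$
Since $B\ge64$, we have $\varphi(w)=\mathsf{debt}(w)/16^h\ge2$.

A minus counted in the debt of a child has its partner before $w$, in an earlier child, or in the opening or a connector of $w$. The opening and connectors contain at most $16^h+B\le B\cdot16^{h-1}/2$ pluses, as $B\ge64$ and $h\ge2$. By (3),
$$\sum_u\mathsf{debt}(u)\ \le\ \sum_u o(u)+\sum_u e(u)+\frac{B\cdot16^{h-1}}2\ \le\ 2\,\mathsf{debt}(w).$$
Some child $u$ therefore has $\mathsf{debt}(u)\le\mathsf{debt}(w)/32$. Together with $\varphi(w)\ge2$, this gives $\varphi(u)\le\varphi(w)/2$. By induction,
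$$12\,\mathsf{load}(w)\ge12\,\mathsf{load}(u)\ge h-1-\log\varphi(u)\ge h-\log\varphi(w).\qquad∎$$

Define $T_0={+-}$ and $T_h=+^{16^h}\,(T_{h-1})^{64}\,-^{16^h}$. This word is layered of rank $h$, and its length is $2\sum_{i=0}^h16^i64^{h-i}<3\cdot64^h$. A prefix of a word has no debt, so Lemma 6.3 gives the following.

**Corollary 6.4.** *Every schedule of a Dyck word with prefix $T_h$ has load at least $h/12$.*

### 6.3 From Schedules to Automata

We now attach a parameter to each link. The parameter appears as a ratio of letter counts, so the alphabet does not grow with the number of its possible values.

**Construction 2.** Let $\sigma$ be a Dyck word of length $N\ge2$, and let $r\ge1$. Call $x\in\mathbb N^N$ *balanced* if $\sigma_1^{x_1}\cdots\sigma_N^{x_N}$ is a Dyck word. A *key* is a tuple $\kappa=(\kappa_0,\ldots,\kappa_N)\in\{1,\ldots,r\}^{N+1}$. Over the $3N$ letters $a_i,b_i,c_i$, the OCA $A_{\sigma,r}$ accepts the words
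$$\prod_{i=1}^N\bigl(a_i\,b_i^{\kappa_{i-1}}\,c_i^{\kappa_i}\bigr)^{x_i},$$
where $\kappa$ is a key and $x$ is balanced. We write $V(\kappa,x)$ for the Parikh image of this word.

The automaton has a state $(i,s,s')$ for each $1\le i\le N$ and $1\le s,s'\le r$. This state carries a cycle that reads $a_ib_i^sc_i^{s'}$ and adds $\sigma_i$ to the counter on its first step. There are $\varepsilon$-transitions from $q_0$ to each $(1,s,s')$, from $(i,s,s')$ to each $(i+1,s',s'')$, and from each $(N,s,s')$ to $q_f$. In total, there are at most $Nr^2(2r+1)+2\le4Nr^3$ states.

**Lemma 6.5.** *Let $\lambda\in\mathbb N$. If every schedule of $\sigma$ has load at least $\lambda$, then every NFA Parikh-equivalent to $A_{\sigma,r}$ has at least $(r/N)^\lambda$ states.*

*Proof.* Fix such an NFA, with $S$ states. We first describe its closed paths.

*Fact. Let $\pi$ be an accepting path with image $V(\kappa,x)$, and let $\gamma$ be a closed path through a state of $\pi$. Let $y_i$ count the letters $a_i$ on $\gamma$. Then $y$ is balanced. Moreover, whenever $x_i>0$, the path $\gamma$ contains exactly $\kappa_{i-1}y_i$ letters $b_i$ and $\kappa_iy_i$ letters $c_i$.*

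Inserting $t$ copies of $\gamma$ shows that $x+ty$ is balanced for every $t\in\mathbb N$. Hence $y$ is balanced. If $x_i>0$ and $\gamma$ contains $y'$ letters $b_i$, then
$$\frac{\kappa_{i-1}x_i+ty'}{x_i+ty_i}\in\{1,\ldots,r\}\qquad\text{for every }t\in\mathbb N .$$
This function of $t$ is either injective or constant, so it is constant. Thus $y'=\kappa_{i-1}y_i$. The argument for $c_i$ is the same.

*Each key gives a schedule.* For a key $\kappa$, choose an accepting path $\pi_\kappa$ with image $V(\kappa,(S,\ldots,S))$. By repeatedly removing cycles, partition its steps into closed paths and a remainder of fewer than $S$ steps. Assign to each closed path a time at which $\pi_\kappa$ visits one of its states.

The vector $y$ of each closed path is balanced. We can therefore pair its $a$-letters so that each pair $a_i,a_{i'}$ has $i<i'$, $\sigma_i=+$ and $\sigma_{i'}=-$. Regard all these pairs as edges of a bipartite multigraph on the positions of $\sigma$.

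Every degree is at most $S$, and there are more than $(N-1)S/2$ edges. Hence every vertex cover has at least $N/2$ vertices. By Kőnig's theorem, the graph has a perfect matching. Give each edge of this matching the time of the closed path it came from. We obtain a schedule $\tau_\kappa$ such that, for every $i$, the state of $\pi_\kappa$ at time $\tau_\kappa(i)$ lies on a closed path $\gamma_{\kappa,i}$ containing $a_i$.

By assumption, there is a set $O_\kappa$ of $\lambda$ links whose spans contain a common point $t_\kappa$. The spans have integer endpoints, so we can take $t_\kappa$ to be an integer. Let $q_\kappa$ be the state of $\pi_\kappa$ at that time.

*The state determines the parameters of these links.* Suppose $(q_\kappa,O_\kappa)=(q_{\kappa'},O_{\kappa'})$, and let $i\in O_\kappa$. Choose $i_1,i_2\in\{i,i+1\}$ with
$$\tau_\kappa(i_1)\le t_\kappa\qquad\text{and}\qquad\tau_{\kappa'}(i_2)\ge t_{\kappa'} .$$
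Follow $\pi_\kappa$ up to time $t_\kappa$, and then follow $\pi_{\kappa'}$ from time $t_{\kappa'}$. Insert one copy each of $\gamma_{\kappa,i_1}$ and $\gamma_{\kappa',i_2}$. The resulting path is accepting, so its image is some $V(\kappa'',x'')$, with $x''_{i_1}>0$ and $x''_{i_2}>0$.

Apply the Fact to $\gamma_{\kappa,i_1}$, once with $\pi_\kappa$ and once with the new path. It shows that $\kappa$ and $\kappa''$ agree at $i_1-1$ and $i_1$, hence at $i$. In the same way, $\kappa'_i=\kappa''_i$. So $\kappa_i=\kappa'_i$.

There are at most $SN^\lambda$ pairs $(q,O)$, and each arises from at most $r^{N+1-\lambda}$ keys. Thus $r^{N+1}\le SN^\lambda r^{N+1-\lambda}$, as required. ∎

We can now combine the two bounds.

**Theorem 6.6.** *There are constants $c,C>0$ such that, for all $n,k\ge2$,*
$$n^{\,c\log\min(n,k)}\ \le\ P(n,k)\ \le\ n^{\,C\log\min(n,k)} .$$
*The lower bound holds already for OCA without zero tests.*

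*Proof.* The upper bound is Proposition 5.4. Let $m=\min(n,k)$.

An NFA Parikh-equivalent to $\{a^{n-1}\}$ needs $n$ states, so $P(n,k)\ge n$. For a small enough $c$, this handles the case $m^{1/8}<9\cdot64$.

Otherwise, let $h\ge1$ be the largest integer with $9\cdot64^h\le m^{1/8}$. Then $h=\Omega(\log m)$. Take $\sigma=T_h$, $N=|T_h|$ and $r=\lfloor n^{1/4}\rfloor$. Since $3N\le m^{1/8}$, we have
$$3N\le k,\qquad 4Nr^3\le\tfrac43n^{7/8}\le n,\qquad r/N\ge n^{1/8}.$$
So $A_{\sigma,r}$ has at most $n$ states and $k$ letters. Corollary 6.4 and Lemma 6.5 give $P(n,k)\ge n^{h/96}$. ∎

A net with $s$ places and budget $j$ yields an NFA with at most $s^j$ states. Hence the budget of Construction 1 is optimal up to a constant factor.

**Corollary 6.7.** *To translate OCA with $n$ states and $k$ letters into Parikh-equivalent nets with polynomially many places in $n$, a budget of $\Theta(\log\min(n,k))$ is sufficient and, in the worst case, necessary.*

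## 7. Extensions: Re-pairing Brackets

### 7.1 Formal Model

We recall the game of Chistikov and Vyalyi [2020]. A *re-pairing* of a Dyck word erases the word in a sequence of moves. Each move erases a plus and a minus to its right, and the remaining symbols keep their positions. The *width* of the re-pairing is the largest number of maximal intervals of erased positions present after any move. The width of a word is the least width of its re-pairings.

The complete binary trees are given by $Z_1={+-}$ and $Z_{d+1}={+}Z_dZ_d{-}$. The word $Z_d$ has height $d$.

### 7.2 Bounds on the Width

**Lemma 7.1.** *A Dyck word of width $W$ has a schedule of load at most $2W+4$.*

*Proof.* Take an optimal re-pairing, and let $\tau(i)$ be the move that erases position $i$. The load is attained at an integer $t$. At most four links have an end erased at move $t$. Every other link whose span contains $t$ joins, after that move, an erased position to an unerased one. There are at most $2W$ such links. ∎

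For the upper bound, we always erase the leftmost plus and the leftmost minus of a coarse version of the word. Chistikov and Vyalyi also use leftmost pairing in their strategy for $Z_d$. Our decomposition keeps only one recursive call active at a time.

**Lemma 7.2.** *A Dyck word of height $H\ge1$ has width at most $5(\lfloor\log H\rfloor+1)$.*

*Proof.* We use induction on $H$. Let $W'=5\lfloor\log H\rfloor$. By induction, every Dyck word of height at most $\lfloor H/2\rfloor$ has width at most $W'$; for $H=1$, only the empty word is concerned. Put $\Delta=\lfloor H/2\rfloor+1$.

View the word as the traversal of an ordered rooted tree, with a plus for descending an edge and a minus for ascending it. The *reach* of an edge is the length of a longest downward path starting with it.

Select a subtree from the root downwards. At a selected vertex, select all child edges of reach at least $\Delta$. If the vertex has children but no such edge, select one child edge of maximum reach. Every selected edge keeps its reach in this subtree.

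Let $s_1\cdots s_M$ be the Dyck word of the subtree. The original word has the form
$$y_0\,s_1y_1\cdots s_My_M,$$
where each $y_i$ is a Dyck word of height less than $\Delta$.

At the root, and at any vertex with two or more selected children, all selected child edges have reach at least $\Delta$. So each selected leaf is at distance at least $\Delta$ from its nearest ancestor of this kind. Every maximal block of equal signs in $s_1\cdots s_M$ starts or ends at a leaf, and therefore has length at least $\Delta$.

Re-pair $s_1\cdots s_M$ by erasing the $t$-th plus and the $t$-th minus at move $t$. After this move, the erased positions are the prefix ending at the $t$-th plus, together with at most $H$ of the next minuses. Since $2\Delta>H$, these minuses form at most two intervals. The width is thus at most three.

Now simulate this re-pairing on the original word. To erase $s_i$ and $s_{i'}$, first erase these two symbols, then $y_i$, and then $y_{i'}$, using optimal re-pairings for the latter two. Earlier simulated moves account for at most three intervals, and the current one accounts for at most $W'+2$. Erase $y_0$ last. The width is at most $W'+5$. ∎

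**Theorem 7.3.**

1. *The largest width of a Dyck word of even length $N$ is $\Theta(\log N)$.*
2. *The largest width of a Dyck word of height at most $H$ is $\Theta(\log H)$.*
3. *The width of $Z_d$ is $\Theta(\log d)$.*

*Proof.* The upper bounds follow from Lemma 7.2. The one in part 1 is due to Chistikov and Vyalyi [2020].

The word $T_h$ has length less than $3\cdot64^h$ and height less than $2\cdot16^h$. It can be padded with copies of $+-$ to any larger even length. Corollary 6.4 and Lemma 7.1 give the lower bounds in parts 1 and 2.

For part 3, induction on $a$ shows that $Z_{d+a}$ consists of $+^a$, then $2^a$ copies of $Z_d$ separated by words $-^{j}+^{j}$ with $0\le j<a$, and then $-^a$. Exactly $2^a-1$ pluses lie outside the copies. Hence, for $d_h=1+16+\cdots+16^h$, the word $Z_{d_h}$ is layered of rank $h$.

Given $d$, choose $h$ with $d_h\le d<d_{h+1}$. The word $Z_d$ starts with $+^{d-d_h}Z_{d_h}$. In any schedule, this copy of $Z_{d_h}$ has debt at most $d-d_h<16^{h+1}$, so its relative debt is at most $16$. By Lemma 6.3, the load is at least $(h-4)/12=\Omega(\log d)$. Lemma 7.1 concludes the proof. ∎

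## 8. Conclusion

Derivations of bounded index give an optimal way to remove a counter while preserving Parikh images. A logarithmic budget suffices, and no other finite-state construction improves the resulting exponent by more than a constant factor. We have not tried to optimize that factor, and its exact value remains open.

The re-pairing game is also related to pebbling. Chistikov and Vyalyi [2020] showed that, on binary trees, strategies that pair only matching brackets have the same cost as black-and-white pebbling, up to constant factors. On $Z_d$ this cost is $\Theta(d)$. Theorem 7.3 shows that unrestricted pairing reduces it to $\Theta(\log d)$. On the words $T_h$, by contrast, unrestricted pairing saves only a constant factor. It would be interesting to find a parameter of a tree that determines the width of its word up to a constant factor.

## References

Abdulla, P. A., Atig, M. F., Meyer, R., and Salehi, M. S. 2015. What's decidable about availability languages? In *FSTTCS '15*.

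Atig, M. F., Chistikov, D., Hofman, P., Kumar, K. N., Saivasan, P., and Zetzsche, G. 2016. The complexity of regular abstractions of one-counter languages. In *LICS '16*.

Chistikov, D. and Vyalyi, M. 2020. Re-pairing brackets. In *LICS '20*. arXiv:1904.08402.

Eisenbrand, F. and Shmonin, G. 2006. Carathéodory bounds for integer cones. *Operations Research Letters 34*, 5, 564–568.

Esparza, J. 1997. Petri nets, commutative context-free grammars, and basic parallel processes. *Fundamenta Informaticae 31*, 13–26.

Esparza, J., Ganty, P., Kiefer, S., and Luttenberger, M. 2011. Parikh's theorem: A simple and direct automaton construction. *Information Processing Letters 111*, 614–619.

Esparza, J., Luttenberger, M., and Schlund, M. 2014. A brief history of Strahler numbers. In *LATA '14*.

Ganty, P. and Majumdar, R. 2012. Algorithmic verification of asynchronous programs. *ACM Transactions on Programming Languages and Systems 34*, 1. arXiv:1011.0551.

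Parikh, R. J. 1966. On context-free languages. *Journal of the ACM 13*, 4, 570–581.
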